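# The categorical action filtration is a Morita invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côté and Kartal attached a filtration and a growth function to a smooth categorical compactification, and proved that the growth is invariant under zigzags of compactifications. We show that the filtration does not depend on the compactification at all. It extends to every dg category of finite type, it agrees with word length in any finite cell model, and every functor is Lipschitz for it. The whole underlying directed system is also an invariant. We then determine exactly when two compactifications are related by a zigzag, and show that the wrapped Fukaya category of the cylinder has infinitely many zigzag classes.

## 1. Introduction

### 1.1 Terminology

We work with ℤ-graded dg categories over a field $k$. The characteristic is arbitrary, except in the geometric applications, where it is zero. A *functor* is a quasi-functor, and a *dg functor* is a strict one. We write $\operatorname{Hom}^*$ for the cohomology of a morphism complex.

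The category $\mathcal C$ and its compactifications are taken pretriangulated and idempotent complete. A functor $\phi:\mathcal B\to\mathcal C$ is a *localization* if $\mathcal B/\ker\phi\to\mathcal C$ is a Morita equivalence. It is a *compactification* if, in addition, $\mathcal B$ is smooth and proper and $\ker\phi$ is split-generated by a finite set $\mathcal D$.

A *finite cell* dg category is a semifree one with finitely many objects and generators. We say that $\mathcal C$ has *finite type* (is homotopically finitely presented) if it is a retract of $\operatorname{Perf}\mathcal A$ for some finite cell $\mathcal A$. A category with a compactification has finite type [E1, Cor. 2.9]. The converse is false [E2].

A *filtration* on $\mathcal C$ consists of exhaustive filtrations $F^0\subset F^1\subset\cdots$ of all the spaces $\operatorname{Hom}^*(K,L)$, with identities in $F^0$ and $F^p\circ F^q\subset F^{p+q}$. Elements of $F^p$ have *weight* at most $p$. The *growth function* is
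$$\gamma_{K,L}(p)=\dim F^p\operatorname{Hom}^*(K,L).$$
We write $\gamma\asymp\gamma'$ if $\gamma(p)\le a\gamma'(ap+b)+b$ for some $a,b$, and vice versa.

A functor $G$ between categories with filtrations is *Lipschitz* if there is an $a$ such that, for every $K,L$, there is a $b$ with
$$G\big(F^p\operatorname{Hom}^*(K,L)\big)\subset F^{ap+b}\operatorname{Hom}^*(GK,GL)\qquad\text{for all }p.$$
This property is preserved by composition and by isomorphism of functors. Two filtrations are *equivalent* if the identity is Lipschitz in both directions. Their growth functions then agree up to $\asymp$.

### 1.2 What was known

Given a compactification, Côté and Kartal [CK] filter the quotient $\mathcal B/\mathcal D$ by bar length.

A *roof* between compactifications $\phi_i:\mathcal B_i\to\mathcal C$ is a smooth category $\mathcal B'$ with localizations $f_i:\mathcal B'\to\mathcal B_i$ such that $\phi_1f_1\cong\phi_2f_2$ and this functor has finitely generated kernel. A *zigzag* is a chain of roofs.

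The main theorem of [CK] (the Meta-theorem of §1.3; see Cor. 5.17) says that *compactifications related by a zigzag give equivalent growth functions*. The authors note that they cannot relate two arbitrary compactifications in this way. They construct zigzags between the geometric compactifications of a fixed Weinstein manifold, and between those of a fixed smooth variety. They identify the resulting growth with McLean's Hamiltonian growth [Mc] and with pole-order growth, respectively.

Their growth is thus an invariant of the manifold or variety, but was not known to be an invariant of the category. In particular, their mirror symmetry statement [CK, Cor. 7.1] assumes a compatible equivalence of compactifications. I know of no later strengthening of these results.

### 1.3 New results

A *filtered dg category* is a dg category whose morphism complexes carry filtrations as above, by subcomplexes. Any functor $\rho$ from $\mathcal C$ to a filtered dg category induces a filtration $F_\rho$ on $\mathcal C$: a class $f$ lies in $F^p_\rho$ if $\rho(f)$ has a cocycle representative in $F^p$.

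**Theorem A.** *Every finite type category $\mathcal C$ has a filtration $F_{\rm can}$, unique up to equivalence, satisfying (1). It also satisfies (2)–(4).*

1. *It has the form $F_\rho$, and every functor from $(\mathcal C,F_{\rm can})$ to a filtered dg category is Lipschitz.*
2. *Every functor between finite type categories is Lipschitz for $F_{\rm can}$.*
3. *It is equivalent to the Côté–Kartal filtration of **every** compactification of $\mathcal C$, and to the word-length filtration of every finite cell model of $\mathcal C$.*
4. *Its growth functions are finite and at most exponential.*

"Finite type" cannot be weakened to "smooth" (Remark 3.2).

The growth function sees only the image in the colimit of the directed system $V_p=H^*(F^p\hom(K,L))$. The system itself also records the classes that die, and how long they survive.

As in [CK, §3.2], a *weak morphism* of directed systems is a compatible family of maps $V_p\to V'_{cp}$, $p\ge1$. Two weak morphisms are identified if they agree after composing with structure maps along a further linear reindexing. An invertible weak morphism is a *weak isomorphism*.

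**Theorem B.** *Up to weak isomorphism, the directed system $\{V_p\}$ of a pair of objects of $\mathcal C$ is the same for all compactifications and all finite cell models of $\mathcal C$.*

These theorems cannot be obtained by constructing zigzags.

**Theorem C.** *Let $\phi_i:\mathcal B_i\to\mathcal C$, $i=1,2$, be compactifications with kernels $\mathcal T_i$. There is a class $o(\phi_1,\phi_2)\in K_{-1}(\mathcal T_1\otimes\mathcal T_2^{op})$ such that the following are equivalent:*

- *(a) $\phi_1$ and $\phi_2$ are related by a zigzag.*
- *(b) They are related by a single roof that is itself a compactification.*
- *(c) There is a functor $\Phi:\mathcal B_1\to\mathcal B_2$ with $\phi_2\Phi\cong\phi_1$ whose right adjoint maps $\mathcal T_2$ into $\mathcal T_1$.*
- *(d) $o(\phi_1,\phi_2)=0$.*

*The category $\operatorname{Perf}k[x^{\pm1}]\simeq\operatorname{Perf}\mathcal W(T^*S^1)$ has infinitely many compactifications, no two of which are related by a zigzag.*

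For the next statement, use the coefficient field and the grading and orientation conventions of [CK]. Let $K,L$ be exact cylindrical Lagrangians in a Weinstein manifold $M$. Let $H$ be a positive Hamiltonian, linear at infinity, and let $\varphi_{nH}$ be the time-one flow of $nH$.

**Corollary D.**

1. *The weak isomorphism class of $\{HF^*(\varphi_{nH}K,L)\}_n$, and hence the Hamiltonian growth, depends only on the category $\operatorname{Perf}\mathcal W(M)$ and its objects $K,L$.*
2. *Let $X$ be smooth and projective, and let $D\subset X$ be an effective divisor. Take **any** equivalence $\operatorname{Perf}\mathcal W(M)\simeq D^b\mathrm{Coh}(X\setminus D)$, and extend the images of $K,L$ to objects $\mathcal F,\mathcal G\in D^b\mathrm{Coh}(X)$. Then $\{HF^*(\varphi_{nH}K,L)\}_n$ is weakly isomorphic to $\{\operatorname{Ext}^*_X(\mathcal F,\mathcal G(nD))\}_n$.*

In §6 we use Theorem A to compute growth on singular affine schemes. We also show that $\log p$, all positive rational powers of $p$, and $e^{\sqrt p}$ occur as growth functions in wrapped Fukaya categories.

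The guiding idea comes from geometric group theory: a homomorphism out of a finitely generated group is Lipschitz for word length. Alves and Meiwes [AM] used this principle to bound action growth from below by algebraic growth. Here we need it at chain level and for infinitely generated models. Smoothness and properness make that possible.

### 1.4 Standard facts

We enlarge the universe when necessary.

**(F1)** [Ta, To] Dg categories form a model category whose weak equivalences are the quasi-equivalences. All objects are fibrant, and semifree extensions are cofibrations. Morphisms in the homotopy category are isomorphism classes of quasi-functors. Functors $\operatorname{Perf}\mathcal A\to\operatorname{Perf}\mathcal E$ correspond, by restriction, to $\mathcal A^{op}\otimes\mathcal E$-modules whose values are perfect $\mathcal E$-modules.

**(F2)** [TV] If $\mathcal A$ is smooth, every such bimodule is perfect, as one sees by tensoring it with the perfect diagonal bimodule. In particular, a module over a smooth category whose values have finite-dimensional cohomology is perfect.

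**(F3)** A smooth proper dg algebra is a homotopy retract of a finite cell dg algebra [TV]. The gluing of two smooth proper categories along a perfect bimodule is smooth and proper (see [Or]).

## 2. A filtered model for perfect modules

Let $\mathcal E$ be a filtered dg category. A *filtered module* is a right dg module $N$ with exhaustive filtrations $F^0N(X)\subset F^1N(X)\subset\cdots$ by subcomplexes, such that $F^iN\cdot F^p\mathcal E\subset F^{i+p}N$. We put $F^iN=0$ for $i<0$.

An $\mathcal E$-linear map, not necessarily closed, has *weight* at most $p\ge0$ if it sends $F^i$ into $F^{i+p}$ for all $i$ and at all objects. It is *bounded* if it has finite weight.

Filtered modules and bounded maps form a filtered dg category $\mathrm{Mod}^b\mathcal E$, whose morphism complexes we denote by $\hom$. It has shifts and cones. If $f:N\to N'$ is closed of weight at most $p$, its cone is filtered by $F^{i-p}N[1]\oplus F^iN'$. For a representable module $h_X$,
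$$F^p\hom(h_X,N)=F^pN(X).\tag{2.1}$$

Let $\mathcal P(\mathcal E)\subset \mathrm{Mod}^b\mathcal E$ be the full dg subcategory on the objects of the thick subcategory of $H^0\mathrm{Mod}^b\mathcal E$ generated by the representables.

**Lemma 2.1.** *Forgetting filtrations gives a quasi-equivalence $\mathcal P(\mathcal E)\to\operatorname{Perf}\mathcal E$.*

*Proof.* The functor is fully faithful on representables by (2.1) and exhaustiveness. By dévissage it is fully faithful on $\mathcal P(\mathcal E)$. It remains to split idempotents in $H^0\mathcal P(\mathcal E)$. We use the usual telescope [BN].

Let $e$ be a closed endomorphism of $N$ that is idempotent in $H^0$. Filter $N\otimes k[z]$ by $F^iN\otimes k[z]$, and put
$$T=\operatorname{cone}\big(1\otimes1-e\otimes z:\ N\otimes k[z]\to N\otimes k[z]\big).$$
The idempotent completion of $H^0\mathrm{Mod}^b\mathcal E$ is triangulated [BS], and tensoring with vector spaces extends to it. There $N=N_1\oplus N_0$ with $e=\operatorname{diag}(1,0)$.

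The displayed map is the identity on $N_0\otimes k[z]$ and is $1\otimes(1-z)$ on $N_1\otimes k[z]$. As a map of vector spaces, $1-z$ is split injective with one-dimensional cokernel. Hence $T\cong N_1$. So $T$ is a retract of $N$ in $H^0\mathrm{Mod}^b\mathcal E$, and it splits $e$. ∎

Call a dg functor between filtered dg categories *$a$-controlled*, for an integer $a\geq 1$, if it sends $F^p$ into $F^{ap}$ for all $p\ge0$.

An $a$-controlled dg functor $P:\mathcal Q\to\mathcal P(\mathcal E)$ extends to filtered modules. Put $\widehat P(N)=N\otimes_{\mathcal Q}P$, and let $F^n\widehat P(N)$ be spanned by the tensors
$$u\otimes y,\qquad u\in F^iN(X),\quad y\in F^jP(X),\quad ai+j\le n.$$
Then $\widehat P$ is $a$-controlled, and $\widehat P(h_X)=P(X)$ as filtered modules. It therefore restricts to a dg functor $\widehat P:\mathcal P(\mathcal Q)\to\mathcal P(\mathcal E)$ extending $P$. Associativity of tensor products identifies $\widehat{P'}\,\widehat P$ with the extension of $\widehat{P'}P$, with control constant $aa'$.

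## 3. Proof of Theorem A

The following notion covers both compactifications and finite cell models.

A *presentation* is a semifree extension
$$\mathcal Q=\mathcal B\langle x_1,\dots,x_m\rangle,\qquad dx_j\in\mathcal B\langle x_1,\dots,x_{j-1}\rangle,$$
of a semifree, smooth and proper dg category $\mathcal B$ by finitely many morphisms. The category $\mathcal B$ may have infinitely many objects and generators.

Give the morphisms of $\mathcal B$ weight $0$. Give each $x_j$ an integer weight $w_j\ge1$ that is at least the weight of each word in $dx_j$. Let $F^p\mathcal Q$ be spanned by the words of total weight at most $p$. There are two basic examples.

* A finite cell category is a presentation in which $\mathcal B$ is a finite disjoint union of copies of $k$. The resulting filtration on $\mathcal P(\mathcal Q)$ is what we call the *word-length filtration*.
* Given a compactification, replace $\mathcal B$ by a semifree dg model. This changes the bar complexes of [CK] by quasi-isomorphisms on every $F^p$. The quotient is then Drinfeld's category $\mathcal B\langle\epsilon_D:D\in\mathcal D\rangle$ with $d\epsilon_D=1_D$ [Dr]. If each $\epsilon_D$ has weight $1$, weight is exactly bar length.

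In the second example, (2.1) identifies the filtration between representables with that of [CK, Def. 5.11]. For other objects, [CK, Note 5.12] uses split embeddings into representables. These change weights by a bounded amount, so that definition also agrees with ours.

**Proposition 3.1.** *Let $\mathcal Q$ be a presentation and $\mathcal E$ any filtered dg category. Every functor $G:\mathcal P(\mathcal Q)\to\mathcal P(\mathcal E)$ is isomorphic to $\widehat P$ for some controlled dg functor $P:\mathcal Q\to\mathcal P(\mathcal E)$. In particular, $G$ is Lipschitz.*

*Proof.* **Step 1: the restriction to $\mathcal B$ can be given weight zero.** Since $\mathcal B$ is smooth, $G|_{\mathcal B}$ is a perfect $\mathcal B^{op}\otimes\mathcal E$-module by (F2). Filter $\mathcal B^{op}\otimes\mathcal E$ by $\mathcal B^{op}\otimes F^p\mathcal E$. Lemma 2.1, applied to this filtered category, gives a model
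$$P_0\in\mathcal P(\mathcal B^{op}\otimes\mathcal E)$$
of $G|_{\mathcal B}$. We may view $P_0$ as a dg functor $\mathcal B\to\mathrm{Mod}^b\mathcal E$ sending every morphism to a map of weight $0$.

We claim that $P_0$ takes values in $\mathcal P(\mathcal E)$. Evaluation at $Y\in\mathcal B$ is a dg functor $\mathrm{Mod}^b(\mathcal B^{op}\otimes\mathcal E)\to\mathrm{Mod}^b\mathcal E$. It sends a representable module to one of the form $\mathcal B(X,Y)\otimes h_Z$. This is homotopy equivalent, by maps and homotopies of weight $0$, to $H^*\mathcal B(X,Y)\otimes h_Z$. Since $\mathcal B$ is proper, the latter is a finite sum of shifts of $h_Z$. Thus evaluation carries the thick subcategory generated by representables into $\mathcal P(\mathcal E)$, which proves the claim.

**Step 2: extension over the cells.** Since $\mathcal Q$ is cofibrant, $G|_{\mathcal Q}$ is represented by a dg functor $g:\mathcal Q\to\mathcal P(\mathcal E)$. By (F1), $g|_{\mathcal B}$ and $P_0$ are equal in the homotopy category. Their source is cofibrant and their target is fibrant, so they are homotopic.

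The inclusion $\mathcal B\to\mathcal Q$ is a cofibration. The homotopy extension property therefore gives a dg functor $P$ homotopic to $g$ with $P|_{\mathcal B}=P_0$.

Let $a\ge1$ bound the weights of $P(x_1),\dots,P(x_m)$. A word of weight at most $p$ contains at most $p$ letters $x_j$, and its other letters are sent to maps of weight $0$. So $P$ is $a$-controlled. Finally, $\widehat P\cong G$ by (F1). ∎

*Proof of Theorem A.* Choose a finite cell category $\mathcal A$ and functors
$$\mathcal C\xrightarrow{\ i\ }\mathcal P(\mathcal A)\xrightarrow{\ r\ }\mathcal C,\qquad ri\cong\mathrm{id}.$$
Set $F_{\rm can}=F_i$.

(1) Let $\rho:\mathcal C\to\mathcal E$ be a functor to a filtered dg category. By (2.1), we may replace $\mathcal E$ by $\mathcal P(\mathcal E)$. We have $\rho\cong(\rho r)i$. Here $i$ is Lipschitz by definition, and $\rho r$ is Lipschitz by Proposition 3.1.

For uniqueness, suppose $F_\rho$ and $F_{\rho'}$ both satisfy (1). Applying (1) for each to the functor defining the other shows that they are equivalent.

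(2) Let $G:\mathcal C\to\mathcal C'$ be a functor, and let the canonical filtration on $\mathcal C'$ be $F_{i'}$. Then $G$ is Lipschitz exactly when $i'G$ is. Apply (1).

(3) For any presentation $\mathcal Q$ and any equivalence $\rho:\mathcal C\to\mathcal P(\mathcal Q)$, the filtration $F_\rho$ satisfies (1) by Proposition 3.1. Apply uniqueness.

(4) The number of words of weight at most $p$ in $\mathcal A$ is at most exponential in $p$. The same is therefore true of $\dim F^p\hom(K',L')$ when $K',L'$ are finite twisted complexes of representables. The objects $iK,iL$ are retracts of such $K',L'$, and $i$ is faithful on cohomology. Hence, for some $b$, the space $F^p_{\rm can}\operatorname{Hom}^*(K,L)$ injects into $F^{p+b}\operatorname{Hom}^*(K',L')$. ∎

**Remark 3.2.** The algebra $k(x)$ is smooth, but no filtration on $\operatorname{Perf}k(x)$ satisfies (1). Given a filtration, choose distinct monic irreducible polynomials $q_n$, and let $\ell_n$ be the weight of $1/q_n$. Put $w_n=n(\ell_n+1)$.

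Define a second filtration on $k(x)$ by allowing, in $F^p$, a pole of order at most $p/w_n$ at each $q_n$. It is multiplicative and exhaustive, and $1/q_n$ has weight $w_n$ in it. No bound $w_n\le a\ell_n+b$ holds for all $n$.

## 4. The whole directed system

For a presentation $\mathcal Q$ and $K,L\in\mathcal P(\mathcal Q)$, put
$$V^{\mathcal Q}(K,L)=\{H^*(F^p\hom(K,L))\}_{p\ge1}.$$
Composition with a closed bounded map gives a weak morphism that depends only on the cohomology class of the map. In particular, isomorphisms in $H^0\mathcal P(\mathcal Q)$ give weak isomorphisms. A controlled dg functor also induces a weak morphism.

**Lemma 4.1.** *Let $P:\mathcal Q\to\mathcal P(\mathcal Q)$ be $a$-controlled, with $\widehat P\cong\mathrm{id}$. Then*
$$\widehat P:V^{\mathcal Q}(K,L)\to V^{\mathcal Q}(\widehat PK,\widehat PL)$$
*is a weak isomorphism.*

*Proof.* We show that the isomorphism $\widehat P\cong\mathrm{id}$ can be realized with bounded weight.

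For a semifree dg category $\mathcal S$, consider the composition map of bimodules
$$\bigoplus_X\mathcal S(X,-)\otimes\mathcal S(-,X)\to\mathcal S.$$
Its kernel $\Omega_{\mathcal S}$ is semifree on the elements $v\otimes1-1\otimes v$, where $v$ runs through the generators of $\mathcal S$. The cone $\Delta_{\mathcal S}$ of the inclusion of this kernel is the standard short semifree resolution of the diagonal. It has one generator $\delta_X$ for each object and one generator $\delta_v$ for each $v$.

Filter $\Delta_{\mathcal Q}$ by total weight, where $\delta_X$ has weight $0$ and $\delta_v$ has the weight of $v$. For fixed $Y$, the section $f\mapsto1_Y\otimes f$ gives an isomorphism of filtered right modules
$$\Delta_{\mathcal Q}(-,Y)\cong h_Y\oplus\operatorname{cone}\big(\mathrm{id}_{\Omega_{\mathcal Q}(-,Y)}\big).$$
So $\Delta_{\mathcal Q}$ is a $1$-controlled dg functor $\mathcal Q\to\mathcal P(\mathcal Q)$. Put $R=\widehat P\circ\Delta_{\mathcal Q}$, which is $a$-controlled. The augmentation gives a strict natural transformation $\varepsilon:R\to P$ whose components are homotopy equivalences of weight $0$.

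Consider the $\mathcal Q$-bimodule $\Theta(X,Y)=\hom(PX,h_Y)$. By Lemma 2.1 and the tensor–Hom adjunction, the isomorphism from $P$ to the Yoneda functor $h$ is represented by a closed bimodule map $t:\Delta_{\mathcal Q}\to\Theta$.

We claim that $t$ can be chosen to send all generators into a single $F^q\Theta$. Both $P$ and $h$ send morphisms of $\mathcal B$ to maps of weight $0$. Thus $\Theta$ is the increasing union of the $\mathcal B$-subbimodules $F^q\Theta$. Since $\mathcal B$ is smooth, $\Delta_{\mathcal B}$ is compact, and so
$$t|_{\Delta_{\mathcal B}}=t'+ds$$
with $t'$ valued in some $F^q\Theta$. Extend $s$ to $\Delta_{\mathcal Q}$ by setting $s(\delta_{x_j})=0$, and replace $t$ by $t-ds$. Then enlarge $q$ to accommodate the finitely many elements $t(\delta_{x_j})$. This proves the claim.

It follows that $t(F^i\Delta_{\mathcal Q})\subset F^{ai+q}\Theta$. Hence $u\otimes y\mapsto t(u)(y)$ defines a strict natural transformation $\tau:R\to h$ whose components are quasi-isomorphisms of weight at most $q$.

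Tensoring with modules gives strict natural transformations
$$\widehat P\xleftarrow{\ \varepsilon\ }\widehat R\xrightarrow{\ \tau\ }\mathrm{id}$$
of weights at most $0$ and $q$. Their components are invertible in $H^0\mathcal P(\mathcal Q)$, by Lemma 2.1 for representables and by dévissage in general.

The identity $\tau_L\widehat R(f)=f\tau_K$ shows that $\widehat R$ induces a weak isomorphism. The identity $\varepsilon_L\widehat R(f)=\widehat P(f)\varepsilon_K$ then shows the same for $\widehat P$. ∎

*Proof of Theorem B.* Let $\mathcal Q,\mathcal Q'$ be presentations of $\mathcal C$. By Proposition 3.1, the inverse equivalences between $\mathcal P(\mathcal Q)$ and $\mathcal P(\mathcal Q')$ are represented by controlled dg functors $\widehat P$ and $\widehat{P'}$.

Apply $\widehat P,\widehat{P'},\widehat P$ in succession to $V^{\mathcal Q}(K,L)$. By Lemma 4.1, both composites of two consecutive maps are weak isomorphisms. The middle map is therefore invertible, and hence so is the first. ∎

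To compare these systems with geometric ones, fix a compactification $\mathcal B\to\mathcal C$ and put $\mathcal Q=\mathcal B/\mathcal D$. Let $\langle\mathcal D\rangle_c$ consist of the retracts of $c$-step extensions of finite sums of shifts of objects of $\mathcal D$.

Call a sequence $\cdots\to K^1\to K^0=K$ in $H^0\mathcal B$ a *wrapping tower* if:

* the cones of all its maps lie in $\langle\mathcal D\rangle_c$ for one $c$;
* the maps $\operatorname{Hom}^*(K^n,D)\to\operatorname{Hom}^*(K^{n+1},D)$ vanish for all $n$ and all $D\in\mathcal D$.

The following is a variant of [CK, Prop. 4.8].

**Lemma 4.2.** *For any wrapping tower and any $L\in\mathcal B$, the system $\{\operatorname{Hom}^*_{\mathcal B}(K^n,L)\}$ is weakly isomorphic to $V^{\mathcal Q}(K,L)$.*

*Proof.* By properness, each successive quotient of the left $\mathcal B$-modules $F^p\mathcal Q(K,-)$ is quasi-isomorphic to a finite sum of shifts of modules $\mathcal B(D,-)$ with $D\in\mathcal D$. These modules are therefore corepresented by a tower $K'^p$ with cones in $\langle\mathcal D\rangle_1$. A cocycle $f\in F^p\mathcal Q(K,D)$ equals $d(\epsilon_Df)$, and $\epsilon_Df\in F^{p+1}$. So $K'^\bullet$ is a wrapping tower, and it computes $V^{\mathcal Q}(K,L)$.

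It remains to compare two wrapping towers, for which we choose a common $c\geq1$. Induction on $m$ (the ghost lemma; see [Ro]) shows that
$$\operatorname{Hom}^*(K^n,Z)\to\operatorname{Hom}^*(K^{n+m},Z)$$
vanishes for $Z\in\langle\mathcal D\rangle_m$. Apply this to $Z=\operatorname{cone}(K'^p\to K)\in\langle\mathcal D\rangle_{cp}$. We obtain two statements:

1. There is a map $K^{cp}\to K'^p$ over $K$.
2. Any two maps $K^n\to K'^p$ over $K$ agree after precomposition with $K^{n+cp}\to K^n$.

Let $g_p$ be the composite $K^{2cp}\to K^{cp}\to K'^p$. Since $c(p+1)+cp\le2c(p+1)$, statement 2 shows that the $g_p$ commute with the transition maps. Construct maps in the other direction symmetrically. By statement 2 again, both composites agree with transition maps after a further linear reindexing. Now apply $\operatorname{Hom}^*(-,L)$. ∎

*Proof of Corollary D.* In the proof of their Theorem 6.2, Côté and Kartal use a compactification $\mathcal B=\operatorname{Perf}\mathcal W(M,P_0)$, where the stop $P_0$ is a page of an open book. They construct a sequence $K^n$ and establish the following.

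* Its cones lie in the image of the Orlov functor [CK, Lemma 6.8]. This image is generated in bounded time by a finite subset $\mathcal D$, which generates the kernel [CK, §6.4].
* Its transition maps vanish on $\operatorname{Hom}^*(-,D)$ for $D$ in that image [CK, Lemma 6.9].
* The system $\{\operatorname{Hom}^*_{\mathcal B}(K^n,L)\}$ is weakly isomorphic to $\{HF^*(\varphi_{nH}K,L)\}$ [CK, Cor. 6.10 and Lemma 6.5].

So $K^\bullet$ is a wrapping tower, and part 1 follows from Lemma 4.2 and Theorem B.

For part 2, use the compactification $D^b\mathrm{Coh}(X)$, and let $j:D\to X$ be the inclusion. The category $D^b\mathrm{Coh}(D)$ equals $\langle E\rangle_c$ for some object $E$ and some $c$ [Ro, Thm. 7.38]. Take $\mathcal D=\{j_*E\}$.

The tower $\mathcal F(-nD)$ has cones $j_*j^*\mathcal F(-nD)\in\langle\mathcal D\rangle_c$. Its transition maps are killed by $j^*$, so by adjunction they vanish on $\operatorname{Hom}^*(-,j_*E)$. It is therefore a wrapping tower. Apply Lemma 4.2 and Theorem B again. ∎

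## 5. Proof of Theorem C

### 5.1 The obstruction class

Let $\mathsf D$ be the derived category of bimodules $U(x,y)$, contravariant in $x\in\mathcal B_1$ and covariant in $y\in\mathcal B_2$. Let $\mathsf L_i$ be extension of scalars along $\phi_i$ in the $i$-th variable, followed by restriction. These are commuting localization functors that preserve coproducts. Let $\mathsf J_i$ be the fibre of $\mathrm{id}\to\mathsf L_i$.

The functor $\mathsf J_1\mathsf J_2$ is the colocalization onto $\ker\mathsf L_1\cap\ker\mathsf L_2$. Applying it to representables shows that this subcategory is generated by the bimodules represented by pairs $(t_1,t_2)\in\mathcal T_1\times\mathcal T_2$. Let $\mathsf L$ be the corresponding localization, and put
$$I(x,y)=\mathcal C(\phi_1x,\phi_2y).$$

By (F2), $I$ is compact in each of $\mathsf L_1\mathsf D$, $\mathsf L_2\mathsf D$ and $\mathsf L_1\mathsf L_2\mathsf D$. For $U\in\mathsf{LD}$, the vanishing of $\mathsf J_1\mathsf J_2U$ gives a natural triangle
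$$U\to\mathsf L_1U\oplus\mathsf L_2U\to\mathsf L_1\mathsf L_2U.$$
It follows that $I$ is compact in $\mathsf{LD}$.

By the theorems of Neeman and Thomason [Ne, Th], a compact object of $\mathsf{LD}$ is the image of a compact object of $\mathsf D$ exactly when its $K_0$-class lifts. There is an exact sequence [Sc]
$$K_0(\mathsf D^c)\to K_0\big((\mathsf{LD})^c\big)\xrightarrow{\ \partial\ }K_{-1}(\mathcal T_1\otimes\mathcal T_2^{op}).$$
Define $o(\phi_1,\phi_2)=\partial[I]$. Then (d) is equivalent to the following condition.

> $(*)$ There are a perfect bimodule $U$ and a map $u:U\to I$ such that $\mathsf L_1u$ and $\mathsf L_2u$ are isomorphisms.

### 5.2 The equivalences

The implication (b)⇒(a) is immediate.

**(a)⇒(c).** Condition (c) is transitive and the roof relation is symmetric, so it suffices to treat one roof. Since $\mathcal B'$ is smooth and $\mathcal B_i$ is proper, (F2) shows that $f_i$ has adjoints $f_i^L$ and $f_i^R$ (compare [CK, Lemma 5.7]). Since $f_i$ is a localization, $f_if_i^L\cong\mathrm{id}\cong f_if_i^R$.

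The functor $\Phi=f_2f_1^L$ has right adjoint $\Psi=f_1f_2^R$. From $\phi_1f_1\cong\phi_2f_2$ we get $\phi_2\Phi\cong\phi_1$ and $\phi_1\Psi\cong\phi_2$. In particular, $\Psi(\mathcal T_2)\subset\mathcal T_1$.

**(c)⇒$(*)$.** Let $\Psi$ be the right adjoint, and put
$$U(x,y)=\mathcal B_2(\Phi x,y)\simeq\mathcal B_1(x,\Psi y).$$
This bimodule is perfect by (F2). We have $\mathsf L_2U(x,y)=\mathcal C(\phi_2\Phi x,\phi_2y)\simeq I(x,y)$. Let $u:U\to\mathsf L_2U\simeq I$ be the localization map, so that $\mathsf L_2u$ is invertible.

The bimodule $\mathsf L_1U(x,y)=\mathcal C(\phi_1x,\phi_1\Psi y)$ is acyclic for $y\in\mathcal T_2$. It is therefore $\mathsf L_2$-local, which says that $\mathsf L_1u$ is invertible.

**$(*)$⇒(b).** Choose models in which the $\phi_i$ and $u$ are strict. Let $\mathcal S$ be the dg category containing $\mathcal B_1$ and $\mathcal B_2$, with $\mathcal S(x,y)=U(x,y)$ and $\mathcal S(y,x)=0$. By (F3), $\mathcal B'=\operatorname{Perf}\mathcal S$ is smooth and proper. The data $\phi_1,\phi_2,u$ define a functor $\phi':\mathcal B'\to\mathcal C$.

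By (F2), the inclusion of $\mathcal B_2$ has a left adjoint $f_2$, which is a localization. For $x\in\mathcal B_1$, the unit $m_x:x\to f_2x$ corepresents $U(x,-)$. Invertibility of $\mathsf L_2u$ says that composition with $\phi'(m_x)$ is a quasi-isomorphism
$$\mathcal C(\phi_2f_2x,\phi_2y)\to\mathcal C(\phi_1x,\phi_2y)$$
for every $y$. The objects $\phi_2y$ split-generate $\mathcal C$, so $\phi'(m_x)$ is invertible. Thus $\phi'$ inverts the unit on a generating set of objects, and $\phi'\cong\phi_2f_2$.

The same argument, using $\mathsf L_1u$ and the right adjoint $f_1$ of the inclusion of $\mathcal B_1$, gives $\phi'\cong\phi_1f_1$.

Finally, $\phi'$ is a composite of localizations. Its kernel is split-generated by the generators of $\mathcal T_2$ together with $\operatorname{cone}(m_x)$ for a split-generator $x$ of $\mathcal B_1$. So $\phi'$ is a compactification. ∎

### 5.3 Infinitely many zigzag classes

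By (c) and symmetry, the image of $K_0(\mathcal B)\to K_0(\mathcal C)$ is invariant under zigzags. For each $n\ge1$ we construct a compactification of $\operatorname{Perf}k[x^{\pm1}]$ for which this image is $n\mathbb Z\subset\mathbb Z$.

That finite cell categories are quotients of categories with full exceptional collections was announced by Efimov [E3]. We prove the precise form we need.

**Lemma 5.1.** *If $\mathcal A$ is finite cell, then $\operatorname{Perf}\mathcal A$ has a compactification with a full exceptional collection whose image is, up to isomorphism, the set of objects of $\mathcal A$.*

*Proof.* We induct on the number of generating morphisms. If there are none, take the identity. Suppose that $\phi:\mathcal B\to\operatorname{Perf}\mathcal A$ has been constructed, with kernel generated by $\mathcal D$. Let $\mathcal A'=\mathcal A\langle\eta\rangle$, where $d\eta=r:X\to Y$.

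Form $\mathcal H$ from $\mathcal A$ by freely adjoining an object $O$, a closed degree zero morphism $s:O\to X$, and a morphism $\sigma:O\to Y$ with $d\sigma=rs$. Setting $O=X$ and $s=1_X$ gives $\mathcal A'$.

This last operation is a pushout of cofibrant categories along the cofibration $\{O\xrightarrow{s}X\}\to\mathcal H$. It is thus a homotopy pushout, and it computes the derived localization at $s$ [To, §8.2]. So $\operatorname{Perf}\mathcal H\to\operatorname{Perf}\mathcal A'$ is a localization with kernel generated by $\operatorname{cone}(s)$.

The category $\mathcal H$ is a one-point extension of $\mathcal A$. That is, $\mathcal H(O,O)=k$ and there are no nonzero morphisms from $\mathcal A$ to $O$. The left $\mathcal A$-module $\mathcal H(O,-)$ is corepresented by a shift $Z$ of $\operatorname{cone}(r)$. The essential image of a localization is a triangulated subcategory, so $Z\cong\phi\widetilde Z$ for some $\widetilde Z\in\mathcal B$.

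Let $\mathcal B^+$ be the one-point extension of $\mathcal B$ with $\mathcal B^+(O,-)=\mathcal B(\widetilde Z,-)$. Then $\operatorname{Perf}\mathcal B^+$ is smooth and proper, and adding $O$ to the old collection gives a full exceptional collection.

By inspection of words, the Drinfeld quotient $\mathcal B^+/\mathcal D$ is the one-point extension of $\mathcal B/\mathcal D$ by $(\mathcal B/\mathcal D)(\widetilde Z,-)$. It is therefore Morita equivalent to $\mathcal H$. The composite
$$\operatorname{Perf}\mathcal B^+\to\operatorname{Perf}\mathcal H\to\operatorname{Perf}\mathcal A'$$
is a localization sending $O$ to $X$. Its kernel is generated by $\mathcal D$ and a lift of $\operatorname{cone}(s)$. ∎

We now use Mather's mapping torus trick [Ma]. By (F3), the matrix algebra $R=M_n(k)$ is a homotopy retract
$$R\xrightarrow{\ i\ }A\xrightarrow{\ r\ }R$$
of a finite cell dg algebra $A$.

For an endomorphism $f$, let $T(f)$ be the homotopy coequalizer of $f$ and the identity, taken in dg categories. Both $T(ir)$ and $T(ri)$ compute the homotopy colimit of $R\rightleftarrows A$, indexed by the free category on a directed two-cycle. Indeed, the full subcategory on either vertex is homotopy cofinal.

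Moreover, $T(\mathrm{id}_k)\simeq k[x^{\pm1}]$, and $R\otimes-$ preserves homotopy colimits [To, §6]. We obtain quasi-equivalences
$$T(ir)\simeq T(\mathrm{id}_R)\simeq M_n(k[x^{\pm1}]).$$

On the other hand, $T(ir)$ is a homotopy pushout $A\leftarrow A\sqcup A\to A$. By [KL, Thm. 1.2], it is obtained from $A\sqcup A$ by adjoining finitely many generators and inverting finitely many closed morphisms. Each inversion takes four more generators [Dr, §3.7]. So $T(ir)$ has a finite cell model.

Under the Morita equivalence between $M_n(k[x^{\pm1}])$ and $k[x^{\pm1}]$, every object of this model becomes the free module of rank $n$. Lemma 5.1 gives a compactification whose image in $K_0(k[x^{\pm1}])=\mathbb Z$ is $n\mathbb Z$. This completes the proof of Theorem C. ∎

## 6. Two computations

Assume that $\operatorname{char}k=0$. Theorem A gives a way to compute growth without a compactification. Multiplicativity gives lower bounds, and a convenient functor to a filtered dg category gives upper bounds.

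### 6.1 Singular affine schemes

For every separated scheme $Y$ of finite type, $D^b\mathrm{Coh}(Y)$ has finite type [E1]. It therefore has canonical growth functions. The next result extends [CK, Thm. 5.27], which treats smooth affine varieties.

**Proposition 6.1.** *Let $Y$ be an affine scheme of finite type, possibly singular or non-reduced. Let $K$ be perfect and $L\in D^b\mathrm{Coh}(Y)$. If $\operatorname{supp}K\cap\operatorname{supp}L$ is nonempty of dimension $d$, then $\gamma_{K,L}(p)\asymp p^d$.*

*Proof.* Embed $Y$ in $\operatorname{Spec}R$, where $R$ is a polynomial ring filtered by degree. The $R$-module $N=\operatorname{Hom}^*(K,L)=H^*(K^\vee\otimes L)$ is finitely generated of Krull dimension $d$. Every good filtration on it thus has growth $\asymp p^d$.

Multiply a finite set of generators of $N$ by the polynomials of degree at most $p$. By multiplicativity, the results lie in $F^{ap+b}_{\rm can}$ for fixed $a,b$. This gives the lower bound.

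For the upper bound, apply Theorem A(1) to
$$\rho=R\!\operatorname{Hom}(K,-):D^b\mathrm{Coh}(Y)\to\mathcal P(R).$$
The object $\rho L$ is a retract of a finite complex $E$ of free modules, so $N$ embeds in $H^*E$. Since $f=\rho(f)(1_K)$, every $f\in F^p_{\rm can}N$ is represented by a cocycle of $E$ of polynomial degree at most $a'p+b'$. The degree filtration of $E$ induces a good filtration on its subquotient $N$, because the Rees ring of $R$ is noetherian. This gives the upper bound. ∎

### 6.2 Fractional and intermediate growth

Let $\Gamma$ be the fundamental group of a closed aspherical manifold, with word length $|\cdot|$. A *matrix coefficient* is a function $f(g)=\ell(gv)$, where $\Gamma$ acts linearly on a lattice $\Lambda\cong\mathbb Z^d$, $v\in\Lambda$, and $\ell\in\operatorname{Hom}(\Lambda,\mathbb Z)$. Put
$$N_f(p)=\#\{g\in\Gamma:\ f(g)=0,\ |g|\le p\}.$$

**Proposition 6.2.** *For every matrix coefficient $f$, there are a closed manifold $Q$ and objects $K,L\in\operatorname{Perf}\mathcal W(T^*Q)$ with $\gamma_{K,L}\asymp N_f$.*

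*Proof.* Let $Q$ be the torus bundle associated with $\Lambda$. It is aspherical, with fundamental group $\Pi=\Lambda\rtimes\Gamma$. With the canonical grading and orientation data, $\operatorname{Perf}\mathcal W(T^*Q)\simeq\operatorname{Perf}A$, where $A=k[\Pi]$ [Ab, GPS].

Let $\chi$ be the character $w\mapsto2^{\ell(w)}$ of $\Lambda$, and put
$$K=\operatorname{cone}(A\xrightarrow{\,v-1\,}A),\qquad L=k_\chi\otimes_{k[\Lambda]}A.$$
The module $L$ has a finite free Koszul resolution $\widetilde L$. It has a basis $e_g=1\otimes g$, indexed by $g\in\Gamma$, and $e_gv=2^{f(g)}e_g$.

The complex $R\!\operatorname{Hom}(K,L)$ is therefore $L\to L$, with diagonal differential $e_g\mapsto\pm(2^{f(g)}-1)e_g$. Its kernel and cokernel both have bases indexed by the zeros of $f$.

The class of $e_g$ in the cokernel is the composite $K\to A[1]\xrightarrow{g}A[1]\xrightarrow{e_1}L[1]$. By multiplicativity, it has canonical weight at most $a|g|+b$. Hence $N_f(p)\le\gamma_{K,L}(ap+b)$.

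For the converse, filter $A$ by word length, using the generators of $\Gamma$ and a basis of $\Lambda$. Filter $L$ by giving $e_g$ weight $|g|$. Then $L$ is a filtered module, and $\widetilde L\to L$ is bounded.

By Theorem A(1), the equivalence $\operatorname{Perf}A\to\mathcal P(A)$ is Lipschitz. A class of canonical weight at most $p$ is therefore represented in the complex $L\to L$ using only vectors $e_g$ with $|g|\le a'p+b'$. Hence $\gamma_{K,L}(p)\le2N_f(a'p+b')$. ∎

Matrix coefficients form a ring, which for $\Gamma=\mathbb Z^r$ contains all integer polynomials. Finitely many equations can be combined into one by taking a sum of squares. This gives the following examples.

* **Logarithmic growth.** Take $\Gamma=\mathbb Z^2$ and the Pell equation $f=x^2-2y^2-1$. Then $\gamma_{K,L}\asymp\log p$.
* **Any positive rational exponent.** Take $\Gamma=\mathbb Z^{s+1}$ and $f=y-(x_1^2+\dots+x_s^2)^t$. Then $\gamma_{K,L}\asymp p^{s/(2t)}$.
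* **Intermediate growth.** Let $T=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\Sigma=\mathbb Z^2\rtimes_T\mathbb Z$. The three coordinates on $\Sigma$ are matrix coefficients. By the exponential distortion of $\mathbb Z^2$ in $\Sigma$, the element $\bar m=((m,0),0)$ has length $O(\log(2+|m|))$. In $\Gamma=\Sigma^5\times\mathbb Z^2$, cut out the elements $(\bar m_1,\dots,\bar m_5,n,y)$ satisfying
$$m_1^2+\dots+m_5^2=\operatorname{tr}T^n,\qquad y=n^2.$$
For fixed $n$, the four-square theorem gives at least $\sqrt{\operatorname{tr}T^n}$ solutions, and there are at most $(2\sqrt{\operatorname{tr}T^n}+1)^5$. Each has length $n^2+O(|n|+1)$. Hence $\gamma_{K,L}\asymp e^{\sqrt p}$.

Thus the dichotomy "constant or at least linear", proved for smooth affine varieties in [CK, Cor. 5.32], fails for wrapped Fukaya categories.

## References

- [Ab] M. Abouzaid, *A cotangent fibre generates the Fukaya category*, Adv. Math. 228 (2011).
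- [AM] M. Alves, M. Meiwes, *Dynamically exotic contact spheres in dimensions ≥ 7*, arXiv:1706.06330.
- [BN] M. Bökstedt, A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993).
- [BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).
- [CK] L. Côté, Y. B. Kartal, *Categorical action filtrations via localization and the growth as a symplectic invariant*, arXiv:2108.05938.
- [Dr] V. Drinfeld, *DG quotients of DG categories*, J. Algebra 272 (2004).
- [E1] A. Efimov, *Homotopy finiteness of some DG categories from algebraic geometry*, arXiv:1308.0135.
- [E2] A. Efimov, *Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration*, arXiv:1805.09283.
- [E3] A. Efimov, *Smooth compactifications in derived non-commutative geometry*, Proc. 8th European Congress of Mathematics, EMS Press (2023).
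- [GPS] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024).
- [KL] D. Karabas, S. Lee, *Homotopy colimits of DG categories and Fukaya categories*, arXiv:2109.03411.
- [Ma] M. Mather, *Counting homotopy types of manifolds*, Topology 4 (1965).
- [Mc] M. McLean, *Affine varieties, singularities and the growth rate of wrapped Floer cohomology*, arXiv:1509.01738.
- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. ÉNS 25 (1992).
- [Or] D. Orlov, *Smooth and proper noncommutative schemes and gluing of DG categories*, arXiv:1402.7364.
- [Ro] R. Rouquier, *Dimensions of triangulated categories*, J. K-Theory 1 (2008).
- [Sc] M. Schlichting, *Negative K-theory of derived categories*, Math. Z. 253 (2006).
- [Ta] G. Tabuada, *Une structure de catégorie de modèles de Quillen sur la catégorie des dg-catégories*, C. R. Math. 340 (2005).
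- [Th] R. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
- [To] B. Toën, *The homotopy theory of dg-categories and derived Morita theory*, Invent. Math. 167 (2007).
- [TV] B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. ÉNS 40 (2007).
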